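# Gibbs posterior concentration rates without a denominator bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gibbs posterior probability is a ratio of two random integrals. The usual proofs of concentration treat the two separately, and most of the effort goes into a high-probability lower bound on the denominator. We give a proof of Syring and Martin's concentration theorem for sub-exponential type losses in which the denominator cancels and is never estimated. The proof integrates one pointwise inequality and applies Chebyshev's inequality at a fixed parameter value. The hypotheses are unchanged, and the finite-sample bound is half of the original. The same inequality handles parametric rates, vanishing and data-dependent learning rates, and sieves.

## 1 Introduction

Many quantities of statistical interest, such as quantiles and optimal classifiers, are defined by minimizing an expected loss. A Gibbs posterior provides probabilistic inference on such a quantity by using the empirical loss where Bayes's formula uses a negative log-likelihood (Zhang 2006; Bissiri et al. 2016). Since no model stands behind this update, one wants a guarantee that it puts its mass near the right value.

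Syring and Martin (2023) gave such a guarantee under two conditions. Parameters far from the target must have a small exponential moment of negative excess loss. The prior must also put enough mass on parameters whose excess loss has small mean and variance. Their proof, like the shortest alternative we know, first shows that the normalizing constant of the posterior is unlikely to be small, and then works on the event where it is not.

Is that step necessary? We show that it is not. The posterior probability of a set can be bounded by an expression involving an auxiliary parameter value. When this value is averaged against the prior, the normalizing constant appears as a *factor* and cancels. The two remaining terms are exactly those that the two conditions control.

Section 2 sets up notation and reviews the existing arguments. Section 3 states the main theorem and three companion results, Section 4 treats sieves, and Section 5 concludes. The proofs are in the appendix. That of the main theorem, in Appendix A.1, uses no outside results except Tonelli's theorem and Chebyshev's inequality. Our theorems are numbered like their counterparts in the arXiv version of Syring and Martin's paper.

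## 2 Background on Gibbs posteriors

### 2.1 Notation and definitions

Let $U_1,\dots,U_n$ be independent with common distribution $P$. We write $Pf$ for the expectation of $f(U_1)$, and $P^n$ for both probability and expectation under the joint distribution. The loss $\ell_\theta(u)$ is real-valued and jointly measurable in $(\theta,u)$, with $\theta$ ranging over a measurable space $\Theta$. The target $\theta^\star$ minimizes the risk $\theta\mapsto P\ell_\theta$.

Define the excess loss and its sum over the sample by

$$L_\theta=\ell_\theta-\ell_{\theta^\star},\qquad S_n(\theta)=\sum_{i=1}^n L_\theta(U_i).$$

Let $m(\theta)$ and $v(\theta)$ be the mean and variance of $L_\theta(U_1)$. Then $S_n(\theta)$ has mean $nm(\theta)$ and variance $nv(\theta)$.

**Definition 2.1.** For a prior probability $\Pi$ on $\Theta$ and a learning rate $\omega>0$, the *Gibbs posterior* is

$$\Pi_n(A)=\frac{N_n(A)}{D_n},\qquad N_n(A)=\int_A e^{-\omega S_n(\theta)}\,\Pi(d\theta),\qquad D_n=N_n(\Theta).$$

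The denominator is positive because the loss is real-valued. As usual, its almost sure finiteness is taken as part of the definition.

### 2.2 Relation to other arguments

The bound on $P^nN_n(A)$ obtained by exchanging integrals is standard (e.g., Walker and Hjort 2001). Existing proofs differ in how they handle $D_n$.

Syring and Martin adapt a lemma of Shen and Wasserman (2001). They standardize $S_n(\theta)$ and form the set of parameter–sample pairs where it is large. They control the prior mass of a random section of that set by Markov's inequality, Fubini's theorem and Chebyshev's inequality. This gives a lower bound on $D_n$, and $P^n\Pi_n(A)$ is then split according to whether the bound holds.

The shortest route we know uses the method of Ghosal et al. (2000, Lemma 8.1), as Bhattacharya et al. (2019) do for fractional posteriors. It remains in current use; see Nguyen et al. (2026, Appendix H). The prior is conditioned on a neighborhood of the target, and Jensen's inequality bounds $\log D_n$ in terms of the average of $S_n$ over that neighborhood. Fubini's theorem gives the mean of this average, and a second convexity argument bounds its variance. Chebyshev's inequality and the same splitting finish the proof.

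A third route starts from the variational characterization of the Gibbs posterior and bounds posterior averages (Zhang 2006; Grünwald and Mehta 2020; Alquier and Ridgway 2020). Recent work also considers different hypotheses. Wang and Yang (2026) assume two-sided exponential moments, and Mildner (2026) obtains almost sure rates for dependent data and nonadditive losses by considerably longer arguments.

The closest antecedent of our proof is Kleijn (2021; Sections 2–3 of the arXiv version). For ordinary posteriors, he uses Bayes's rule and a test to bound posterior mass under a local prior predictive distribution. He then transfers the bound to the true distribution by *remote contiguity*. Our argument can be viewed as merging these two steps into one inequality that needs neither tests nor likelihoods.

The thresholding device we use is also old. It is the change-of-measure step familiar from coding theory (Shannon 1957), where it also appears in the study of decoders that sample from a posterior (Yassaee et al. 2013). Prior masses of sublevel sets of the empirical loss occur in Shen and Wasserman's lemma and in Maurer (2025). What we contribute is the order of operations that makes the denominator lemma unnecessary.

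## 3 Asymptotic concentration rates

### 3.1 Objective

Let $d(\theta;\theta^\star)\ge0$ be a measurable divergence that vanishes only at $\theta^\star$, and let $\varepsilon_n\to0$ be a positive sequence.

**Definition 3.1.** The Gibbs posterior *concentrates at rate $\varepsilon_n$* if

$$P^n\Pi_n(A_n)\to0,\qquad A_n=\{\theta:d(\theta;\theta^\star)>M_n\varepsilon_n\},$$

where $M_n$ is either a sufficiently large constant $M$ or an arbitrary sequence tending to infinity.

The version with a constant is the stronger one, since $A_n$ shrinks as $M_n$ grows.

### 3.2 Conditions

The first of Syring and Martin's conditions says that the loss is of sub-exponential type.

**Condition 1.** There are constants $\bar\omega,K,r,\delta_0>0$ such that, for $\omega\in(0,\bar\omega)$ and $\delta\in(0,\delta_0]$,

$$d(\theta;\theta^\star)>\delta\quad\Longrightarrow\quad Pe^{-\omega L_\theta}<e^{-K\omega\delta^r}.$$

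When the learning rate is fixed, $\delta_0$ may depend on it.

The second condition is a lower bound on the prior mass of

$$G_n=\{\theta:m(\theta)\vee v(\theta)\le\varepsilon_n^r\},$$

with the same exponent $r$. Its exact form is given in each theorem.

### 3.3 Main results

The following is Syring and Martin's main theorem, with an explicit finite-sample bound.

**Theorem 3.2.** *Suppose that Condition 1 holds, $\omega\in(0,\bar\omega)$, $n\varepsilon_n^r\to\infty$, and, for some $C_1>0$,*

$$\log\Pi(G_n)\ge-C_1n\varepsilon_n^r.$$

*Let $M_n\equiv M>0$. Whenever $M\varepsilon_n\le\delta_0$,*

$$P^n\Pi_n(A_n)\le\frac1{n\varepsilon_n^r}+e^{-(\omega KM^r-C_1-2\omega)\,n\varepsilon_n^r}.\tag{1}$$

*In particular, the Gibbs posterior concentrates at rate $\varepsilon_n$, and any constant $M$ with $\omega KM^r>C_1+2\omega$ suffices.*

Here is the idea. Because $0\le\Pi_n(A_n)\le1$, every parameter value $\theta$ and every threshold $t$ satisfy

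$$\Pi_n(A_n)\le 1\{S_n(\theta)>t\}+\Pi_n(A_n)\,e^{\omega\{t-S_n(\theta)\}}.$$

Integrate over $\theta\in G_n$ against the prior. The last term becomes at most $e^{\omega t}\Pi_n(A_n)D_n=e^{\omega t}N_n(A_n)$, so no ratio remains. Taking expectations, with $t=2n\varepsilon_n^r$, gives the two terms of (1).

To compare with Section 2.2, the two tools used here, an exchange of integrals and Chebyshev's inequality, already occur in both denominator-based proofs. The rest of those proofs is replaced by the display above. There is no lower bound on $D_n$, no event on which such a bound holds, and no use of Jensen's inequality. Nor are moments of a prior average needed, since Chebyshev's inequality is applied to a sum of independent variables at one fixed $\theta$. Nothing is lost quantitatively: (1) is half of the bound in Syring and Martin's proof, and it matches the bound obtained from Jensen's inequality.

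In finite-dimensional problems the natural rate has $n\varepsilon_n^r$ bounded. This case needs only a different choice of threshold.

**Theorem 3.3.** *Let $\Theta\subseteq\mathbb R^q$ and $d(\theta;\theta^\star)\asymp\|\theta-\theta^\star\|$. Suppose that Condition 1 holds, $\omega\in(0,\bar\omega)$, and $n\varepsilon_n^r\asymp1$. If the prior has a bounded Lebesgue density and $\Pi(G_n)\gtrsim\varepsilon_n^q$, then $P^n\Pi_n(A_n)\to0$ for every $M_n\to\infty$.*

The hypotheses here are those used in Syring and Martin's proof of their Theorem 3.3. Their statement omits the bounded density and the lower bound on $n\varepsilon_n^r$, and it writes $\varepsilon_n^2$ for $\varepsilon_n^r$ in the neighborhood. An example in Appendix A.2 shows that the density assumption cannot simply be dropped.

Since (1) holds at each fixed $n$, the learning rate may also vary with $n$.

**Theorem 3.4.** *Suppose that Condition 1 holds, $\omega_n\in(0,\bar\omega)$ for all large $n$, $n\omega_n\varepsilon_n^r\to\infty$, and, for some $C>0$,*

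$$\log\Pi(G_n)\ge-Cn\omega_n\varepsilon_n^r.$$

*Then the Gibbs posterior with learning rate $\omega_n$ concentrates at rate $\varepsilon_n$, with any constant $M$ such that $KM^r>C+2$.*

The cancellation takes place sample by sample, so the learning rate may even depend on the data.

**Theorem 3.5.** *Under the hypotheses of Theorem 3.4, let $\hat\omega_n$ be a random learning rate with $P^n(\omega_n/2<\hat\omega_n<\omega_n)\to1$. Then the Gibbs posterior with learning rate $\hat\omega_n$ concentrates at rate $\varepsilon_n$, with any constant $M$ such that $KM^r>2C+2$.*

## 4 Extensions

For some losses, the exponential moment bound is available only on a sieve of measurable sets $\Theta_n\subseteq\Theta$, with a constant that depends on $n$. Syring and Martin formulate this as follows.

**Condition 2.** There are constants $\bar\omega,r,\delta_0>0$ and a sequence $K_n>0$ such that, for $\omega\in(0,\bar\omega)$ and $\delta\in(0,\delta_0]$,

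$$\theta\in\Theta_n\ \text{ and }\ d(\theta;\theta^\star)>\delta\quad\Longrightarrow\quad Pe^{-\omega L_\theta}<e^{-\omega K_n^r\delta^r}.$$

**Theorem 4.1.** *Suppose that Condition 2 holds and $\omega_n\in(0,\bar\omega)$ for all large $n$. Put $\eta_n=(K_n\varepsilon_n)^r$, and assume that $n\omega_n\eta_n\to\infty$ and, for some $C>0$,*

$$\log\Pi(\{\theta:m(\theta)\vee v(\theta)\le\eta_n\})\ge-Cn\omega_n\eta_n.$$

*If $M^r>C+2$, then the Gibbs posterior with learning rate $\omega_n$ satisfies $P^n\Pi_n(A_n\cap\Theta_n)\to0$. It therefore concentrates at rate $\varepsilon_n$ whenever $P^n\Pi_n(\Theta_n^c)\to0$.*

## 5 Concluding remarks

All five theorems follow from inequality (3) below, which holds for every sample, learning rate, threshold and pair of sets. Its expectation involves the distribution of $S_n(\theta)$ at only one parameter value at a time. Any available tail bound can therefore replace Chebyshev's inequality. Independence is used only to compute the variance and the exponential moment of $S_n(\theta)$.

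The simplification concerns the passage from the two conditions to concentration. Checking those conditions for a particular loss and prior is a separate task, and we have not revisited Syring and Martin's examples or their treatment of clipped losses.

## Appendix A. Proofs of the main theorems

### A.1 Proof of Theorem 3.2

Let $A,G\subseteq\Theta$ be measurable and let $t\in\mathbb R$. For every $\theta$,

$$\Pi_n(A)\le 1\{S_n(\theta)>t\}+\Pi_n(A)\,e^{\omega\{t-S_n(\theta)\}},\tag{2}$$

because either the indicator equals 1 or the exponential is at least 1. Integrate (2) over $G$ with respect to $\Pi$. Since $\Pi_n(A)N_n(G)\le\Pi_n(A)D_n=N_n(A)$, we obtain

$$\Pi(G)\,\Pi_n(A)\le\int_G1\{S_n(\theta)>t\}\,\Pi(d\theta)+\int_Ae^{\omega\{t-S_n(\theta)\}}\,\Pi(d\theta).\tag{3}$$

Taking expectations, Tonelli's theorem and independence give

$$\Pi(G)\,P^n\Pi_n(A)\le\int_GP^n\{S_n(\theta)>t\}\,\Pi(d\theta)+e^{\omega t}\int_A(Pe^{-\omega L_\theta})^n\,\Pi(d\theta).\tag{4}$$

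Now take $A=A_n$, $G=G_n$ and $t=2n\varepsilon_n^r$. On $G_n$, the mean and variance of $S_n(\theta)$ are at most $n\varepsilon_n^r$, so the first integrand is at most $(n\varepsilon_n^r)^{-1}$ by Chebyshev's inequality. On $A_n$, the second integrand is at most $e^{-\omega KM^rn\varepsilon_n^r}$ by Condition 1 with $\delta=M\varepsilon_n$. Dividing by $\Pi(G_n)\ge e^{-C_1n\varepsilon_n^r}$ gives (1). ∎

### A.2 Proof of Theorem 3.3

Choose positive constants with $a\le n\varepsilon_n^r\le b$ and $c\|\theta-\theta^\star\|\le d(\theta;\theta^\star)\le c'\|\theta-\theta^\star\|$, and let $B$ bound the prior density. For $\theta\ne\theta^\star$, letting $\delta$ increase to $d(\theta;\theta^\star)\wedge\delta_0$ in Condition 1 gives

$$(Pe^{-\omega L_\theta})^n\le e^{-K\omega n\delta_0^r}+e^{-K\omega n\,d(\theta;\theta^\star)^r}.$$

With the substitution $\theta=\theta^\star+\varepsilon_nz$,

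$$\int_{A_n}(Pe^{-\omega L_\theta})^n\,\Pi(d\theta)\le e^{-K\omega n\delta_0^r}+B\varepsilon_n^q\int_{\|z\|>M_n/c'}e^{-K\omega ac^r\|z\|^r}\,dz.$$

Both terms are $o(\varepsilon_n^q)$, the first because $\varepsilon_n\ge(a/n)^{1/r}$ and the second because $M_n\to\infty$.

Apply (4) with $A=A_n$, $G=G_n$ and a fixed $t>b$. By Chebyshev's inequality, its first integrand is at most $b/(t-b)^2$. Since $\Pi(G_n)\gtrsim\varepsilon_n^q$,

$$\limsup_{n\to\infty}P^n\Pi_n(A_n)\le\frac b{(t-b)^2}.$$

Let $t\to\infty$. ∎

To see that some upper bound on the prior is needed, take $\Theta=[-1,1]$, $\ell_\theta\equiv\theta^2$, $d=|\theta|$, $r=2$ and $\varepsilon_n=n^{-1/2}$. Let $\Pi$ be proportional to Lebesgue measure plus atoms of mass $\theta_k^{1/2}$ at $\theta_k=4^{-2^k}$, $k\ge1$. All hypotheses except the bounded density hold.

At $n=k\theta_k^{-2}$, the atom at $\theta_k=k^{1/2}\varepsilon_n$ has unnormalized posterior weight $\theta_k^{1/2}e^{-\omega k}$. The set $\{|\theta|<\theta_k\}$ has weight at most $4\theta_k$, which is of smaller order. Hence $\Pi_n(A_n)\to1$ along this subsequence if $M_n$ diverges slowly enough.

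### A.3 Proof of Theorem 3.4

The proof of (1) works at a fixed $n$, so we may use it with $\omega=\omega_n$ and $C_1=C\omega_n$. For all large $n$,

$$P^n\Pi_n(A_n)\le(n\varepsilon_n^r)^{-1}+e^{-(KM^r-C-2)\,n\omega_n\varepsilon_n^r}.$$

Both terms vanish, since $n\omega_n\varepsilon_n^r\to\infty$ and $\omega_n<\bar\omega$. ∎

### A.4 Proof of Theorem 3.5

Write $\hat\Pi_n$ for the Gibbs posterior with learning rate $\hat\omega_n$, and let $W_n=\{\omega_n/2<\hat\omega_n<\omega_n\}$. Inequality (3) holds sample by sample, so it applies with $\omega=\hat\omega_n$, $A=A_n$, $G=G_n$ and $t=2n\varepsilon_n^r$. On $W_n$,

$$e^{\hat\omega_nx}\le e^{\omega_nx}+e^{\omega_nx/2}\qquad\text{for all real }x.$$

Put $\rho_n=e^{-(KM^r/2-1)n\omega_n\varepsilon_n^r}\le1$. For $\theta\in A_n$ and large $n$, Condition 1 and then the Cauchy–Schwarz inequality give

$$P^ne^{\omega_n\{t-S_n(\theta)\}}\le\rho_n^2,\qquad P^ne^{\omega_n\{t-S_n(\theta)\}/2}\le\rho_n.$$

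Take the expectation of (3) over $W_n$, bound its first term as in Appendix A.1, and use $\hat\Pi_n(A_n)\le1$ off $W_n$. This yields

$$P^n\hat\Pi_n(A_n)\le P^n(W_n^c)+(n\varepsilon_n^r)^{-1}+2e^{-(KM^r/2-1-C)\,n\omega_n\varepsilon_n^r}\to0.\qquad∎$$

### A.5 Proof of Theorem 4.1

Apply (4) with $\omega=\omega_n$, $A=A_n\cap\Theta_n$, $G=\{m\vee v\le\eta_n\}$ and $t=2n\eta_n$. By Chebyshev's inequality, the first integrand is at most $(n\eta_n)^{-1}$. By Condition 2, the second is at most $e^{-M^rn\omega_n\eta_n}$ for large $n$. Therefore

$$P^n\Pi_n(A_n\cap\Theta_n)\le(n\eta_n)^{-1}+e^{-(M^r-C-2)\,n\omega_n\eta_n}\to0.$$

The last assertion follows from $\Pi_n(A_n)\le\Pi_n(A_n\cap\Theta_n)+\Pi_n(\Theta_n^c)$. ∎
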